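\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ins}{int}

\begin{document}

\title{On choosability with separation of planar graphs with longer lists only on triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{$(3,1)$-list assignment} of a graph, every vertex has a list of at
least three colors and adjacent vertices have at most one color in common.
\v{S}krekovski asked whether a planar graph can always be colored from such
lists. Kratochv\'{\i}l, Tuza and Voigt proved this for triangle-free graphs, and
Kierstead and Lidick\'y proved it when the vertices with lists of size 3 are
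independent.

We prove a common strengthening of these two theorems: a coloring exists whenever
the list sizes on each triangle add up to at least 11. Moreover, this condition is
needed only for triangles whose lists intersect pairwise but have no color common
to all three.
\end{abstract}

\section{Introduction}

Let $L$ be a \emph{list assignment} of a graph $G$, that is, a choice of a finite
set $L(v)$ of colors for every vertex $v$. A proper coloring in which each vertex
receives a color from its own list is an \emph{$L$-coloring}. We call $L$ a
\emph{$(*,d)$-list assignment} if $|L(x)\cap L(y)|\leq d$ for all edges $xy$, and a
\emph{$(k,d)$-list assignment} if in addition all lists have size at least $k$. If
every $(k,d)$-list assignment admits a coloring, then $G$ is
\emph{$(k,d)$-choosable}.

This notion, \emph{choosability with separation}, is due to Kratochv\'{\i}l, Tuza
and Voigt~\cite{ktv}. For planar graphs, lists of size 5 suffice without any
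separation, by a theorem of Thomassen~\cite{thomassen}. It was shown in~\cite{ktv}
that planar graphs are $(4,1)$-choosable, and Zhu~\cite{zhu} later proved that they
are $(4,2)$-choosable. For lists of size 3, the following question is, to our
knowledge, still open.

\begin{question}[\cite{skrekovski}]\label{q:31}
Is every planar graph $(3,1)$-choosable?
\end{question}

The partial answers are of two kinds. Those of the first kind restrict short
cycles. The answer is positive for graphs without triangles~\cite{ktv}. Choi,
Lidick\'y and Stolee~\cite{cls} confirmed it for graphs without $4$-cycles and for
graphs with neither $5$-cycles nor $6$-cycles. Chen, Lih and Wang~\cite{clw} and
Casselgren, Granholm and Raspaud~\cite{cgr} confirmed it under restrictions on how
short cycles meet. An answer of the second kind allows every planar graph but
lengthens some lists. The strongest one that we know is due to Kierstead and
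Lidick\'y.

\begin{theorem}[\cite{kl}]\label{thm:kl}
A planar graph is $L$-colorable for every $(3,1)$-list assignment $L$ in which no
two vertices with lists of size $3$ are adjacent.
\end{theorem}

We show that the longer lists are needed only on triangles. A triangle is
\emph{rainbow} if every two of its three lists intersect, but no color lies in all
three. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $L$ be a $(3,1)$-list assignment of a planar graph $G$. If
\[
|L(x)|+|L(y)|+|L(z)|\geq11
\]
for every rainbow triangle $xyz$, then $G$ is $L$-colorable.
\end{theorem}

Thus a rainbow triangle may have list sizes $3,4,4$ or $3,3,5$, and a vertex in no
rainbow triangle needs only three colors. Three special cases follow at once.

\begin{corollary}\label{cor}
Let $L$ be a $(3,1)$-list assignment of a planar graph $G$, and let $I$ be the set
of vertices with lists of size $3$. Each of the following implies that $G$ is
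$L$-colorable:
\begin{enumerate}[(a)]\itemsep0em
\item no triangle contains two vertices of $I$;
\item $G[I]$ is triangle-free, and all other lists have size at least $5$;
\item no triangle is rainbow.
\end{enumerate}
\end{corollary}

Part~(a) already contains both Theorem~\ref{thm:kl} and the
$(3,1)$-choosability of triangle-free planar graphs. Part~(c) applies to all planar
graphs, even when every list has size~3. We do not settle Question~\ref{q:31},
which amounts to replacing 11 by 9 in Theorem~\ref{thm:main}, and we do not know
whether 10 suffices. Theorem~\ref{thm:main} also does not subsume Zhu's theorem or
the results on restricted cycles in~\cite{cgr,clw,cls}. For ordinary choosability,
list sizes that depend on the short cycles through a vertex were studied by Postle
and Smith-Roberge~\cite{ps}.

Kierstead and Lidick\'y were motivated by the condition $|L(x)\cup L(y)|\geq6$ on
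edges $xy$. Our second result shows that neither this condition nor the one in
Theorem~\ref{thm:main} is enough once the bound on intersections is dropped.

\begin{theorem}\label{thm:union}
There are a planar graph $G$ and a list assignment $L$ with no $L$-coloring such
that every list has size $3$, $5$ or $6$, the vertices with lists of size $3$ are
independent, and $|L(x)\cup L(y)|\geq6$ for every edge $xy$.
\end{theorem}

Kumbhat, Moss and Stolee~\cite{kms} asked for the least integer $t_3$ such that
planar graphs are colorable whenever all lists have size at least 3 and the union
of the lists on each edge has size at least $t_3$. They proved $6\leq t_3\leq11$.
Theorem~\ref{thm:union} gives $t_3\geq7$.

After fixing notation, we prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.
Section~\ref{sec:union} contains the construction for Theorem~\ref{thm:union}.

\subsection{Notation}

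Graphs are finite and simple. For a cycle $K$ in a plane graph, $\ins(K)$ is the
set of vertices drawn strictly inside $K$. As in~\cite{kl}, $\iota_S$ is the
indicator function of a set $S$.

Under a $(*,1)$-list assignment $L$, an edge $xy$ is \emph{live} if
$L(x)\cap L(y)\neq\emptyset$. The unique common color is then called the
\emph{color} of $xy$ and is denoted by $c(xy)$. If two edges of a triangle have the
same color, then this color lies in all three lists. Hence a triangle with three
live edges is either rainbow, and its edges have three different colors, or
\emph{monochromatic}, meaning that its edges all have the same color. Deleting
colors from lists creates no new live edge and no new rainbow triangle.

\section{Main theorem}\label{sec:main}

We use Thomassen's method~\cite{thomassen} of proving a stronger statement in which
vertices on the boundary have shorter lists. We record the missing colors by edges
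to three auxiliary vertices, which have no lists and are never colored. The proofs
in~\cite{cls,kl} keep the vertices with lists of size two independent.
Condition~(\ref{c:order}) below is a refinement of that requirement which depends
on the direction along the boundary. Theorem~\ref{thm:main} follows by surrounding
the given graph with a disjoint triangle $upq$ and putting
$\mu(v)=\min\{|L(v)|,5\}$.

\begin{theorem}\label{thm:strong}
Let $G$ be a plane graph whose outer face is bounded by a triangle $upq$, and let
$H=G-\{u,p,q\}$. Let $U$, $P$ and $Q$ be the sets of neighbors in $H$ of $u$, $p$
and $q$, respectively. Let $\prec$ order the neighbors of $u$ as they appear around
$u$, with $p$ first and $q$ last. Give each $v\in V(H)$ a \emph{weight}
$\mu(v)\in\{3,4,5\}$, and let $I$ be the set of vertices of weight $3$. Suppose $L$
is a $(*,1)$-list assignment of $H$ such that
\begin{enumerate}[(i)]\itemsep0em
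\item\label{c:size} $|L(v)|\geq\mu(v)-\iota_U(v)-\iota_P(v)-\iota_Q(v)$ for all
$v\in V(H)$;
\item\label{c:tri} every rainbow triangle of $H$ has total weight at least $11$;
\item\label{c:ind} no live edge has both ends in $P$, or both ends in $Q\cap I$;
\item\label{c:order} if $xy$ is a live edge with $x\in U$, $y\in U\cap I$ and
$x\prec y$, then $\mu(x)=5$;
\item\label{c:corner} $P\cap I$ is disjoint from at least one of $U$ and $Q$.
\end{enumerate}
Then $H$ is $L$-colorable.
\end{theorem}

\begin{proof}
Choose a counterexample that minimizes $|V(H)|+|E(H)|$ and, subject to this,
minimizes $\sum_v|L(v)|$. Then equality holds in~(\ref{c:size}). The hypotheses
survive the deletion of vertices and edges of $H$, so every proper subgraph of $H$
is $L$-colorable. Consequently every edge of $H$ is live, and $P$ and $Q\cap I$ are
independent sets. By~(\ref{c:size}) and~(\ref{c:corner}) no list is empty, so $H$
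has no isolated vertex.

Suppose that $\varphi$ is an $L$-coloring of an induced subgraph of $H$. We say that
a vertex $x$ \emph{hits} a neighbor $v\in V(H)$ if either $x\in\{u,p,q\}$, or $x$ is
colored and $\varphi(x)\in L(v)$.

\begin{claim}\label{cl:hit}
Let $xy$ be an edge of $H$ with both ends colored by $\varphi$.
\begin{enumerate}[(1)]\itemsep0em
\item If $\mu(x)+\mu(y)\leq7$, then no vertex of $I$ is hit by both $x$ and $y$.
\item If $c(xy)\in\{\varphi(x),\varphi(y)\}$, then no vertex is hit by both $x$
and $y$.
\end{enumerate}
\end{claim}

\begin{proof}
If $z$ is hit by both, then $c(xz)=\varphi(x)\neq\varphi(y)=c(yz)$, so $xyz$ is
rainbow. Hence $c(xy)\notin\{\varphi(x),\varphi(y)\}$, and
$\mu(x)+\mu(y)+\mu(z)\geq11$ by~(\ref{c:tri}).
\end{proof}

The next claim extends colorings into short cycles. Let $G^*$ be either $G$ or a
plane graph obtained from $G$ by drawing one new edge from $u$ to a vertex of $H$,
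and extend $\prec$ to $G^*$. The new edge serves only to close cycles. The set $U$,
neighborhoods and hitting always refer to $G$.

\begin{claim}\label{cl:ext}
Let $K$ be a cycle $x_1x_2x_3$ or $x_1x_2x_3x_4$ of $G^*$ with
\[
x_1\in V(H)\cup\{u\},\qquad x_2\in V(H)\cup\{p\},\qquad x_3\in V(H)\cup\{p,q\},
\]
where at least one of $x_1,x_2,x_3$ is in $H$. If $x_1=u$, assume that $x_2$
precedes the other neighbor of $u$ on $K$. Let $\varphi$ be an $L$-coloring of the
vertices of $H$ on $K$, and let $S_i$ be the set of vertices of $\ins(K)$ hit by
$x_i$. Then $\varphi$ extends to $\ins(K)$ in each of the following cases:
\begin{enumerate}[(a)]\itemsep0em
\item $K$ is a triangle, and $S_2\cap I$ is disjoint from $S_1$ or from $S_3$;
\item $K$ is a $4$-cycle, $S_2\cap I$ is disjoint from $S_1$ or from $S_3$,
$x_4\in I$, $S_3\cap S_4\cap I=\emptyset$, and all vertices of $S_1\cap S_4$ have
weight $5$;
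\item $K$ is a triangle, $x_2\in V(H)$, $x_3\in I$, and all vertices of
$S_1\cap S_3$ have weight $5$.
\end{enumerate}
In particular, if one of these cases applies for every $\varphi$, then
$\ins(K)=\emptyset$.
\end{claim}

\begin{proof}
Let $G'$ consist of $K$, the graph $H[\ins(K)]$, and the edges from each $x_i$ to
$S_i$. For $v\in\ins(K)$, obtain $L'(v)$ from $L(v)$ by deleting the colors of the
colored neighbors of $v$. We apply minimality with $x_1,x_2,x_3$ in the roles of
$u,p,q$ and with the same weights.

In case~(a), the sets $S_1,S_2,S_3$ take the roles of $U,P,Q$. Every neighbor of
$v\in\ins(K)$ among $u,p,q$ lies on $K$ and hits $v$, and every other vertex that
hits $v$ removes at most one color. This gives~(\ref{c:size}).
Condition~(\ref{c:tri}) is inherited, and~(\ref{c:corner}) is assumed. If
$x_i\in V(H)$, then every edge within $S_i$ has color $\varphi(x_i)$, so it is not
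live under $L'$. If $x_i$ is $u$, $p$ or $q$, then $S_i$ is a subset of $U$ (in the
same order), $P$ or $Q$, respectively. Hence~(\ref{c:ind}) and~(\ref{c:order}) hold.

In case~(b), add to $G'$ an edge $x_1x_3$ outside $K$ so that $x_1x_2x_3$ bounds the
outer face, and put $L'(x_4)=\{\varphi(x_4)\}$. The roles of $U,P,Q$ are now taken by
$S_1\cup\{x_4\}$, $S_2$ and $S_3\cup\{x_4\}$, and $x_4$ is the last vertex of the
first set. As $x_4\in I$, it satisfies~(\ref{c:size}). Every live edge at $x_4$ has
its other end in $S_4$, so the last two assumptions in~(b) give~(\ref{c:ind})
and~(\ref{c:order}) for these edges. The rest is as in case~(a).

In case~(c), subdivide the edge $x_2x_3$ of $G'$ by a new vertex with no list and no
other neighbor. Then treat the resulting $4$-cycle as in case~(b).

In each case the graph to be colored is a proper subgraph of $H$. So it has an
$L'$-coloring, which extends $\varphi$. Finally, if $\ins(K)\neq\emptyset$, then
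$H-\ins(K)$ has an $L$-coloring, and this coloring cannot extend to $H$. The last
assertion follows.
\end{proof}

\begin{claim}\label{cl:P}
If $x\in U\cap P$, then $upx$ bounds a face. Moreover, $P\neq\emptyset$.
\end{claim}

\begin{proof}
As $P$ is independent, Claim~\ref{cl:ext}(a) applies to $upx$ with
$S_2\cap S_3=\emptyset$. This proves the first statement.

Similarly, since $Q\cap I$ is independent, $uxq$ bounds a face whenever
$x\in U\cap Q\cap I$. So there is at most one such vertex. Suppose $P=\emptyset$. As
$|V(H)|\geq2$, the unique inner face at $p$ is incident with a vertex $v$ of $H$
that is not in $U\cap Q\cap I$. Add the edge $pv$ and delete a color from $L(v)$.
All five conditions still hold, so this is a counterexample with the same graph $H$
and shorter lists, a contradiction.
\end{proof}

By Claim~\ref{cl:P}, the set $U\cap P$ has at most one vertex, and such a vertex is
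the first one in $U$. If it exists and belongs to $I$, call it $s$. In this case
$s\notin Q$ by~(\ref{c:corner}), and $|L(s)|=1$. Otherwise put $s=p$.

\begin{claim}\label{cl:s}
The neighbors of $s$ in $H$ form an independent set disjoint from $U\cap I$. One of
them, say $t$, has the property that $G^*=G+ut$ can be drawn so that $s\prec t$ and
$ust$ bounds a face. Here $G^*=G$ if $t\in U$.
\end{claim}

\begin{proof}
For $s=p$, the first statement follows from~(\ref{c:ind}) and the choice of $s$. Let
$s\neq p$. By~(\ref{c:order}), $s$ has no neighbor in $U\cap I$. If $sxy$ is a
triangle of $H$, then $c(xy)$ is the only color of $L(s)$. An $L$-coloring of $H-xy$
uses this color on neither $x$ nor $y$, so it is an $L$-coloring of $H$, a
contradiction.

The vertex $s$ has a neighbor in $H$, since $P\neq\emptyset$ and $H$ has no isolated
vertex. Consider the inner face incident with $us$, other than $ups$ if $s\neq p$.
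Its boundary contains a path $ust$ with $t\in V(H)$. If $t\notin U$, draw $ut$
alongside this path. If $t\in U$, then Claim~\ref{cl:ext}(a) applies to $ust$,
because $S_2\cap S_3=\emptyset$ by the first statement.
\end{proof}

Fix $t$ and $G^*$ as in Claim~\ref{cl:s}. Let $A=L(t)$ if $s=p$, and let
$A=L(t)\setminus L(s)$ otherwise. In the latter case $t\notin P$, since $s\in P$.
Thus in both cases
\begin{equation}\label{eq:A}
|A|=\mu(t)-1-\iota_U(t)-\iota_Q(t).
\end{equation}

We intend to color $t$ from $A$ and join the vertices that it hits to $u$. The
following paths are the obstacles. Let $x\in U\cup\{t\}$ with $x\neq s$. An
\emph{arch} from $x$ is a path of $G$ of one of two forms:
\begin{itemize}\itemsep0em
\item $xw$, where $w\in U\cup\{q\}$ and $x\prec w$;
\item $xwy$, where $w\in V(H)\setminus(U\cup\{t\})$, $\mu(w)\leq4$, $y\in U\cap I$
and $x\prec y$.
\end{itemize}
Together with $u$, an arch forms a cycle of $G^*$. The discs bounded by these cycles
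all lie on the same side of the edge $ux$. The last vertex of an arch is adjacent to
$u$, while a middle vertex is not. Hence two arches from $x$ cannot cross, and their
discs are nested. If $x$ has an arch, let $K(x)$ be the cycle with the largest disc,
and let $w(x)$ be the second vertex of the corresponding arch. Note that $w(x)=q$ if
and only if $x\in Q$.

Call a color $\alpha\in L(x)$ \emph{good} for $x$ if
\begin{enumerate}[(G1)]\itemsep0em
\item no neighbor of $x$ in $V(K(x))\cap V(H)$ has $\alpha$ in its list, and
\item every $L$-coloring of the vertices of $H$ on $K(x)$ that gives $\alpha$ to $x$
extends to $\ins(K(x))$.
\end{enumerate}
If $x$ has no arch, then all colors of $L(x)$ are good, and we read $\ins(K(x))$ as
the empty set.

\begin{claim}\label{cl:good}
Suppose $x$ has an arch, and let $w=w(x)$. Apart from $c(xw)$, which is defined only
when $x\notin Q$, at most one color of $L(x)$ fails to be good. There is no such
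further color if
\begin{enumerate}[(1)]\itemsep0em
\item $x\in U$ and $\mu(x)=4$, or
\item $x\in I$, and either $w=q$ or $\mu(w)\leq4$.
\end{enumerate}
\end{claim}

\begin{proof}
We apply Claim~\ref{cl:ext} to $K(x)$, written as $uxw$ or $uxwy$. In the second
case, $S_3\cap S_4\cap I=\emptyset$ by Claim~\ref{cl:hit}(1), and all vertices of
$S_1\cap S_4$ have weight 5 by~(\ref{c:order}). So in both cases (G2) follows once
$S_2\cap I$ is disjoint from $S_1$ or from $S_3$.

Suppose $y'\in U\cap I$ is a neighbor of $x$ with $x\prec y'$. By~(\ref{c:order}) and
Claim~\ref{cl:ext}(c), the triangle $uxy'$ bounds a face of $G^*$. Hence there is at
most one such $y'$. Let $\alpha\in L(x)$ differ from $c(xw)$ and from $c(xy')$,
whenever these are defined. Then (G1) holds, because $y=y'$ if $y$ exists and is
adjacent to $x$. Also $S_1\cap S_2\cap I=\emptyset$, so $\alpha$ is good. This proves
the first statement. In case~(1), condition~(\ref{c:order}) shows that $y'$ does not
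exist.

In case~(2) we have $S_2\cap S_3\cap I=\emptyset$ for every coloring. This follows
from~(\ref{c:ind}) if $w=q$, and from Claim~\ref{cl:hit}(1) otherwise. So (G2) always
holds. If $y$ exists and is adjacent to $x$, then the triangle $xwy$ has weight at
most 10. It is therefore monochromatic, and $c(xy)=c(xw)$. Thus only $c(xw)$ can
violate (G1).
\end{proof}

We now choose a set $X$ of one or two vertices, an $L$-coloring $\varphi$ of $X$, and
a set $R$ of vertices to be colored last. There are two cases.

\medskip\noindent
\textbf{Case 1:} some color of $A$ is good for $t$. Let $\varphi(t)$ be such a color,
and put $X=\{t\}$ and $R=\ins(K(t))$.

\medskip\noindent
\textbf{Case 2:} no color of $A$ is good for $t$. Let $w=w(t)$. If $\mu(t)=5$, or if
$\mu(t)=4$ and $t\notin U$, then $|A|\geq3-\iota_Q(t)$ by~\eqref{eq:A}, contrary to
Claim~\ref{cl:good}. Since $t\notin U\cap I$, in all remaining cases
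$|A|=2-\iota_Q(t)$. So neither (1) nor (2) of Claim~\ref{cl:good} applies to $t$. It
follows that
\[
t\in I\setminus(U\cup Q),\qquad \mu(w)=5,\qquad w\in U,\qquad K(t)=utw.
\]
Moreover, $|A|=2$, and $c(tw)\in A$ by Claim~\ref{cl:good}. By Claim~\ref{cl:s}, $w$ is
not adjacent to $s$. Also $w\notin P$: this is the previous sentence if $s=p$, and
otherwise $U\cap P=\{s\}$. Hence $|L(w)|=4-\iota_Q(w)$, and by Claim~\ref{cl:good} at
least two colors are good for $w$.

Let $Z=\ins(K(t))\cup\ins(K(w))$. The discs in this union lie on opposite sides of
$uw$ and have disjoint interiors. A \emph{link} is a path $trzw$ in $G-Z$ such that
$z\in I\setminus N(t)$, and either $r=s$ or $r$ is a vertex of $H$ of weight at most~4.
Together with the edge $tw$, a link forms a $4$-cycle. The discs bounded by these
cycles all lie on the side of $tw$ opposite to the disc of $K(t)$. Since $r\in N(t)$
and $z\notin N(t)$, two links can share a vertex only in the same position. So they
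do not cross, and their discs are nested. If there is a link, let $K_0=tr_0z_0w$ be
the cycle with the largest disc, and put $R=Z\cup\ins(K_0)$. Otherwise put $R=Z$.

Let $X=\{t,w\}$. Choose a good color $\varphi(w)$ for $w$, different from $c(wz_0)$ if
$K_0$ exists. Put $\varphi(t)=c(tw)$ if $\varphi(w)\neq c(tw)$, and let $\varphi(t)$ be
the other color of $A$ if $\varphi(w)=c(tw)$. Thus exactly one of $t$ and $w$ receives
$c(tw)$, a device taken from rule (X3) of~\cite{kl}. By Claim~\ref{cl:hit}(2),
\begin{equation}\label{eq:once}
\text{no vertex is hit by both $t$ and $w$.}
\end{equation}

\begin{claim}\label{cl:R}
In both cases, every $L$-coloring of $H-R$ that agrees with $\varphi$ on $X$ extends
to $H$.
\end{claim}

\begin{proof}
In Case~1 this is (G2). Consider Case~2. If $K_0$ exists, apply
Claim~\ref{cl:ext}(b) with $(x_1,x_2,x_3,x_4)=(w,z_0,r_0,t)$. The sets
$S_2\cap S_3\cap I$ and $S_3\cap S_4\cap I$ are empty, by Claim~\ref{cl:hit}(1) if
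$r_0\in V(H)$, and by the independence of $P$ if $r_0=p$. The set $S_1\cap S_4$ is
empty by~\eqref{eq:once}. We obtain an $L$-coloring of $H-Z$. It extends to
$\ins(K(w))$ by (G2), and to $\ins(K(t))$ by~\eqref{eq:once} and
Claim~\ref{cl:ext}(a).
\end{proof}

Let $H'=H-X-R$, and let $M$ be the set of vertices of $H'$ hit by a vertex of $X$.
Define
\[
L'(v)=L(v)\setminus\{\varphi(x):x\in X\cap N(v)\}\qquad\text{for } v\in V(H').
\]
By Claim~\ref{cl:R}, an $L'$-coloring of $H'$ will give the final contradiction. We
first note that
\begin{equation}\label{eq:arch}
\text{if $v\in V(H')$ is the second vertex of an arch from $x\in X$, then $x$ does not
hit $v$.}
\end{equation}
Indeed, $v\notin\ins(K(x))$, so $v$ lies on $K(x)$. If $\varphi(x)$ is good, then (G1)
applies. Otherwise $x=t$ in Case~2, and $K(t)$ has no vertex in $H'$.

Every vertex of $U\cap V(H')$ other than $s$ comes after all of $X$ in the order
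$\prec$. This is because $t$ immediately follows $s$, and in Case~2 the vertices between
$t$ and $w$ lie in $\ins(K(t))$. By~\eqref{eq:arch}, none of these later vertices is in
$M$. Nor is $s$, since $\varphi(t)\in A$ and, in Case~2, $w\notin N(s)$. Hence
$M\cap U=\emptyset$.

Form a plane graph $G'$ from $G^*-R$ as follows. At each $x\in X$, keep only the edge
$ux$ and the edges to the vertices of $M$ hit by $x$. Then contract the edges $ux$ into
$u$. The outer triangle is still $upq$, and $G'-\{u,p,q\}=H'$. The neighbors of $u$ in
$H'$ now occur in this order: $s$ (if $s\neq p$), the vertices hit by $t$, the vertices
hit by $w$ (in Case~2), and the remaining vertices of $U\cap V(H')$.

\begin{claim}\label{cl:new}
Let $y\in M\cap I$. Then $y$ is not adjacent to $s$. Moreover, no edge that is live
under $L'$ joins $y$ to a vertex of $M$ that has weight at most $4$ and precedes $y$ in
$G'$.
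\end{claim}

\begin{proof}
Suppose $x$ is a neighbor of $y$ that violates one of these statements. If $x=s$, then
$y\notin N(t)$ by Claim~\ref{cl:s}. So we are in Case~2, and $w$ hits $y$.

Now let $x\in M$. An edge whose ends are hit by the same vertex of $X$ is not live
under $L'$. So we are in Case~2, $t$ hits $x$, and $w$ hits $y$. If $y\in N(t)$, then the
triangle $txy$ has weight at most 10 and is monochromatic. Then $t$ also hits $y$,
contrary to~\eqref{eq:once}. Thus again $y\notin N(t)$.

Either way, $txyw$ is a link and $w$ hits $y$. Since $y\notin\ins(K_0)$ and
$y\notin N(t)$, we have $y=z_0$. This contradicts the choice of $\varphi(w)$.
\end{proof}

It remains to check the five conditions for $G'$ and $L'$, with the same weights. Each
vertex of $M$ is a new neighbor of $u$ and loses exactly one color, by~\eqref{eq:once}
in Case~2. No other list changes, so~(\ref{c:size}) holds. Conditions~(\ref{c:tri})
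and~(\ref{c:ind}) are inherited.

Suppose that a live edge $xy$ violates~(\ref{c:order}) in $G'$, where $x$ precedes $y$,
$y\in I$ and $\mu(x)\leq4$. If $y\in M$, then $x\in M\cup\{s\}$, contrary to
Claim~\ref{cl:new}. So $y\in U$, and $y\neq s$. Since $G$ satisfies~(\ref{c:order}), we
have $x\in M$. Let $x'\in X$ be the vertex that hits $x$. Then $x'xy$ is an arch,
contrary to~\eqref{eq:arch}.

Finally, consider~(\ref{c:corner}). If $s\neq p$, then $P\cap I$ meets $U$, so it is
disjoint from $Q$, and this remains true in $G'$. If $s=p$, then $P\cap I$ is disjoint
from $U$ by the choice of $s$, and from $M$ by Claim~\ref{cl:new}.

As $H'$ is smaller than $H$, it has an $L'$-coloring. Together with $\varphi$ this is an
$L$-coloring of $H-R$, which extends to $H$ by Claim~\ref{cl:R}. This contradiction
completes the proof.
\end{proof}

\section{Large unions are not sufficient}\label{sec:union}

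We now prove Theorem~\ref{thm:union}. As in the constructions of~\cite{kl,kms}, we take
two special vertices and attach a separate obstruction for each way to color them.

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $x_1x_2x_3$ be a facial triangle whose vertices have lists of size 5, and let
$\gamma_1,\gamma_2,\gamma_3$ be distinct colors. To \emph{block}
$(\gamma_1,\gamma_2,\gamma_3)$ on $(x_1,x_2,x_3)$, take three new colors
$\delta_1,\delta_2,\delta_3$. Insert in the face a vertex $m$ adjacent to $x_1,x_2,x_3$,
with list $\{\gamma_1,\gamma_2,\gamma_3,\delta_1,\delta_2,\delta_3\}$. For each
$k\in\{1,2,3\}$, with $\{i,j,k\}=\{1,2,3\}$, insert in the face $mx_ix_j$ a vertex $n_k$
adjacent to $m,x_i,x_j$, with list $\{\gamma_i,\gamma_j,\delta_k\}$. If every $x_i$ is
colored $\gamma_i$, then every $n_k$ must be colored $\delta_k$, and no color remains for
$m$. The lists on each new edge have at least six colors in total, because $|L(m)|=6$ and
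$\delta_k\notin L(x_i)$.

Let $a$ and $b$ be adjacent vertices with disjoint lists of size 5 that avoid the colors
$1,2,3,4$. For each $\alpha\in L(a)$ and $\beta\in L(b)$, take a plane copy of $K_4$ on
$a$, $b$ and two new vertices $y,z$, where
\[
L(y)=\{\alpha,\beta,1,2,3\}\qquad\text{and}\qquad L(z)=\{\alpha,\beta,1,2,4\}.
\]
In its four faces, block $(\alpha,\beta,3)$ on $(a,b,y)$, $(\alpha,\beta,4)$ on $(a,b,z)$,
$(\alpha,1,2)$ on $(a,y,z)$, and $(\beta,2,1)$ on $(b,y,z)$. Let $G$ be the union of these
25 planar graphs. They share only the edge $ab$, so $G$ is planar. The lists on each edge
of a copy of $K_4$ also have at least six colors in total. The vertices with lists of size
3 are the vertices $n_k$, and they are independent.

Suppose an $L$-coloring gives $\alpha$ to $a$ and $\beta$ to $b$, and consider the
corresponding copy. The first two blocked triples force $y$ and $z$ to take the colors 1
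and 2 in some order. The last two exclude both orders. So no $L$-coloring exists.
\end{proof}

\end{document}
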